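\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On linearly knotted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study deformations of triangulated spheres in which the vertices move
freely, the simplices stay flat and nothing is subdivided. It is shown that
there is a polyhedral 2-sphere in $\R^3$ which cannot be deformed into a
convex one without self-intersections. The same happens in high codimension,
where all spheres are unknotted. For $2\leqslant k<d$, a polytopal $k$-sphere
with an unknotted embedding in $\R^d$ that cannot be made convex exists if
and only if $d\leqslant 2k+1$.

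\medskip

\noindent {\em Keywords}: linear isotopy, polyhedral spheres, unknotting.
\end{abstract}

\maketitle

\section*{Introduction}
A sphere needs rather special surroundings before it agrees to be knotted.
A polyhedral 2-sphere in $\R^3$ has too little room, as J.W.Alexander showed,
and a piecewise linear sphere of codimension three or more has too much, by a
theorem of E.C.Zeeman \cite{Zeeman}. In both theorems, however, one may
subdivide the sphere at will. Our question is whether this is necessary. Can
an unknotted sphere be brought into convex position just by moving its
vertices, the simplices remaining flat and the sphere remaining embedded?

Deformations of this kind are called linear isotopies. In the plane they are
as good as arbitrary isotopies; this goes back to S.S.Cairns \cite{Cairns}
and was developed by R.H.Bing and M.Starbird \cite{BS2}. The same authors
went on to study linear isotopies in $\R^3$ \cite{BS3}, and Starbird
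\cite{Starbird} found a complex with two linear embeddings in $\R^3$ which
are isotopic but not linearly isotopic. J.A.Calvo \cite{Calvo} showed that
this happens already for trefoils with six edges. If the lengths of the edges
are fixed then even an unknotted polygon can be stuck, see \cite{CJ} and
\cite{Biedl}. In higher dimensions U.Brehm and K.S.Sarkaria \cite{BrS} showed
that subdivision may be needed for the {\em existence} of a linear embedding.
None of these results answers our question for spheres of dimension two or
more, and as far as we know it has remained open.

We show that the answer is negative for $k$-spheres in $\R^d$ whenever
$2\leqslant k<d\leqslant 2k+1$. For larger $d$ it is positive by general
position. Thus neither Alexander's nor Zeeman's theorem has a linear version.

The reason is that a complex with very many long simplices is almost rigid.
Two $k$-simplices in $\R^{2k+1}$ which nearly touch impose one inequality on
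the velocities of their vertices. When there are enough simplices, only
projective motions satisfy all these inequalities. Proving that something is
locked by linearising its contacts is an idea of R.Connelly, E.Demaine and
G.Rote \cite{CDR}, who applied it to planar linkages. A similar rigidity is
known for order types of dense planar sets \cite{Goaoc}, and the step where
projective motions appear is an infinitesimal relative of W.-L.Chow's theorem
on incidence-preserving maps of Grassmannians \cite{Chow}.

In the first section we state the main theorem and reduce it to one example
in each codimension. Section 2 contains the rigidity theorem. The examples in
codimension three and more follow from it quickly and are given in section 3.
Finally, in section 4 we treat codimensions one and two, where the complex
must be made rigid without being made knotted.

We use without comment the basic facts on regular neighbourhoods and on
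polytopes, which can be found in \cite{RS} and \cite{Ziegler}.

\section{Linear knots}
\subsection{Linear isotopy.}
All simplicial complexes will be finite. A {\em linear embedding} of a
complex $K$ in $\R^d$ is an injective map which is affine on each simplex.
A {\em linear isotopy} is a path of linear embeddings. We call a linear
embedding {\em convex} if its image lies on the boundary of a
$d$-dimensional convex body. In particular, every linear embedding into a
hyperplane is convex.

A {\em polytopal $k$-sphere} is a complex isomorphic to the boundary of a
simplicial convex $(k+1)$-polytope. Such a sphere has convex embeddings in
$\R^d$ for all $d>k$. An embedding of it is {\em unknotted} if some compactly
supported piecewise linear (PL) homeomorphism of $\R^d$ takes the image to
the boundary of a convex $(k+1)$-polytope.

\begin{theorem}\label{thm:main}
Let $2\leqslant k<d$. A polytopal $k$-sphere with an unknotted linear
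embedding in $\R^d$ that is not linearly isotopic to any convex embedding
exists if and only if $d\leqslant 2k+1$.
\end{theorem}

\begin{corollary}
There is a triangulated polyhedral 2-sphere in $\R^3$ which is not linearly
isotopic to the boundary of a convex polyhedron.
\end{corollary}

The ``only if'' part of the theorem is the usual general position argument.
If $d\geqslant 2k+2$, the placements of the vertices in which some $2k+2$ or
fewer of them are affinely dependent form an algebraic set of codimension at
least two. Its complement is connected, consists of embeddings and is dense
in the open set of all embeddings. So any two linear embeddings are linearly
isotopic.

\subsection{Trapped complexes.}
It will be convenient to allow somewhat more general deformations. The cone
over $K$ consists of the formal non-negative combinations of vertices that
belong to a common simplex. A {\em conical embedding} assigns a vector in
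$\R^{d+1}$ to each vertex, so that the induced map of the cone over $K$ is
injective. A {\em conical isotopy} is a path of conical embeddings. For
$x\in\R^d$ write $\hat x=(x,1)\in\R^{d+1}$. In this way linear embeddings in
$\R^d$ become conical embeddings.

Say that a complex in $\R^d$ is {\em trapped} if it has vertices
$v_0,\dots,v_{d+1}$ such that the following holds at every moment of every
conical isotopy of the complex:
\begin{itemize}
\item[$(*)$] the vectors of $v_1,\dots,v_{d+1}$ form a basis of $\R^{d+1}$,
in which all coordinates of the vector of $v_0$ are positive.
\end{itemize}

For $K\subset\R^d$ denote by $\Sigma K\subset\R^d\times\R$ the suspension of
$K$ with apexes $(0,\pm1)$.

\begin{lemma}\label{lemma:susp}
If $K\subset\R^d$ has a trapped subcomplex and $m\geqslant 0$, then
$\Sigma^mK\subset\R^{d+m}$ is not linearly isotopic to a convex embedding.
\end{lemma}

\begin{proof}
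Let $\sigma$ be the simplex spanned by the $m$ upper apexes; it is empty if
$m=0$. The join $K*\sigma$ is a subcomplex of $\Sigma^mK$. Given a linear
isotopy of $\Sigma^m K$, take at each moment the quotient of $\R^{d+m+1}$ by
the span of the vectors of $\sigma$. Identify these quotients with $\R^{d+1}$
continuously, in such a way that initially each vertex $v$ of $K$ is sent to
$\hat v$.

This gives a conical isotopy of $K$. Indeed, suppose that two points of the
cone over $K$ have the same image in the quotient. Adding to them suitable
positive combinations of the vertices of $\sigma$, we get two points of the
cone over $K*\sigma$ with the same image in $\R^{d+m+1}$. So the points
coincide.

If the final embedding is convex, the simplex $v_0*\sigma$ lies in a
supporting hyperplane. Hence there is a non-zero linear functional on the
quotient which is non-negative on all vertices of $K$ and vanishes on $v_0$.
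This contradicts $(*)$.
\end{proof}

The suspension of a polytopal sphere is polytopal, being the boundary of a
bipyramid. The suspension of an unknotted sphere is unknotted: choose the
unknotting homeomorphism so that the resulting polytope has the origin in its
relative interior, suspend it over a large simplex containing its support,
and extend by the identity. Now let $2\leqslant k<d\leqslant 2k+1$ and
$c=d-k$. The pair $(k,d)$ is obtained from $(c-1,2c-1)$ if $c\geqslant 2$,
and from $(2,3)$ if $c=1$, by adding the same non-negative integer to both
entries. So Theorem~\ref{thm:main} follows from

\begin{theorem}\label{thm:base}
There is an unknotted, linearly embedded polytopal $k$-sphere in $\R^d$ with
a trapped subcomplex in each of the following cases:
\[\begin{array}{rl}
{\rm (a)} & k\geqslant 2,\quad d=2k+1;\\
{\rm (b)} & k=1,\quad d=3;\\
{\rm (c)} & k=2,\quad d=3.
\end{array}\]
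\end{theorem}

\section{Rigidity of dense complexes}
In this section $k\geqslant 1$ and $d=2k+1$. A ``simplex'' will mean a
non-degenerate $k$-simplex $a=(a_0,\dots,a_k)$ in $\R^d$ with ordered
vertices, and its interior will mean the relative interior. Simplices form an
open subset of $(\R^d)^{k+1}$. The distance between two of them is the
largest distance between corresponding vertices. We write $B_r$ for the open
ball of radius $r$ about the origin.

\subsection{Crossings.}
Let $P_a\subset\R^d$ be the $k$-dimensional linear subspace parallel to $a$.
A tangent vector $u=(u_0,\dots,u_k)$ to the space of simplices at $a$ extends
to an affine vector field $u(x)$ on $a$. Its {\em normal part} $u^\perp$ is
obtained by projecting each $u_i$ to $P_a^\perp$. Denote by $N_a$ the space
of those linear functionals of $u$ that depend only on $u^\perp$.

Two simplices $a$ and $b$ {\em cross} at $x$ if $x$ is interior to both and
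$P_a\cap P_b=0$. Equivalently, the $2k+2$ vectors $\hat a_i,\hat b_j$ satisfy
only one linear relation up to scale, and its coefficients are positive on
$a$ and negative on $b$. Set
\[D(a,b)=\det(\hat a_0,\dots,\hat a_k,\hat b_0,\dots,\hat b_k).\]
A pair which is close to a crossing pair and has $D=0$ is again a crossing
pair, since the relation changes only slightly. Differentiating the
determinant at a crossing pair, where the matrix has corank one, we get
\begin{equation}\label{eq:dD}
dD_{(a,b)}(u,w)=\gamma\,\la\omega,u(x)-w(x)\ra,\qquad\gamma\neq0.
\end{equation}
Here $\omega$ is a unit normal to $P_a+P_b$. In particular, the partial
differentials $\partial_1D(a,b)$ and $\partial_2D(a,b)$ are non-zero elements
of $N_a$ and $N_b$.

For $(a',b')$ close to a given crossing pair and for small $t$, let
$\pi_t(a',b')$ be the translate of $b'$ by a small multiple of $\omega$ which
satisfies
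\[D(a',\pi_t(a',b'))=t.\]
By the implicit function theorem it exists and depends smoothly on
$(a',b',t)$.

A {\em projective field} on $\R^d$ is a vector field of the form
$U(x)=p+Ax+\la q,x\ra x$, where $A$ is a matrix and $p,q\in\R^d$. Write $U|a$
for the tangent vector $(U(a_0),\dots,U(a_k))$. If $x\in a$ has barycentric
coordinates $\lambda_i$, then
\[(U|a)(x)-U(x)=\sum\lambda_i\la q,a_i\ra(a_i-x)\in P_a.\]
Therefore for every crossing pair
\begin{equation}\label{eq:proj}
dD_{(a,b)}(U|a,U|b)=0.
\end{equation}
Notice also that $U(x)=0$ if and only if $\hat x$ is an eigenvector of the
map $(x,s)\mapsto(Ax+sp,-\la q,x\ra)$. So a projective field which vanishes
at $d+2$ points in general position is zero.

Let $\OO$ be the open set of all simplices at distance less than $1/4$ from
some regular simplex of inradius 2 centred at the origin. The closure of
$\OO$ is compact and consists of non-degenerate simplices. Every simplex in
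$\OO$ has its barycentre in $B_{1/4}$. Conversely, every regular simplex of
inradius 2 with centre in $B_{1/4}$ belongs to $\OO$.

\begin{lemma}\label{lemma:span}
Suppose that the interior of $a$ meets $B_1$, and let $x_0$ be any point.
Then $N_a$ is spanned by the functionals $\partial_1D(a,b)$, where $b\in\OO$
crosses $a$ at a point other than $x_0$.
\end{lemma}

\begin{proof}
Let $x\in B_1$ be an interior point of $a$. Some simplex $b\in\OO$ has $x$ in
its interior, and small rotations of $b$ about $x$ stay in $\OO$. So the
possible subspaces $P_b$ fill an open set, and the corresponding normals
$\omega$ span $P_a^\perp$. Since $x$ ranges over an open subset of $a$, the
functionals $\la\omega,u(x)\ra$ span $N_a$.
\end{proof}

\subsection{Dense sequences.}
Our sequences may be indexed by any infinite set of positive integers $n$.
Put $\eta_n=n^{-2}$. A sequence of linearly embedded $k$-complexes
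$L_n\subset\R^d$ is {\em dense} if the $L_n$ lie in a fixed ball and every
element of $\OO$ is within $n^{-3}$ of a simplex of $L_n$, suitably ordered.

Let $a_n$ be simplices of $L_n$ which converge to a simplex $a$. We say that
this sequence is {\em held} in either of the two cases:
\begin{itemize}
\item[(i)] the interior of $a$ meets $B_1$;
\item[(ii)] there are finitely many sequences $b_{j,n}\to b_j$ of type (i)
such that $b_j$ crosses $a$, the ratios $D(a_n,b_{j,n})/\eta_n$ have finite
limits $\alpha_j$, and every element of $N_a$ is a non-negative combination
of the functionals $\alpha_j\partial_1D(a,b_j)$.
\end{itemize}
A sequence of vertices $v_n\in L_n$ is {\em pinned} if $v_n$ is a common
vertex of $a_n$ and $a'_n$, where $a_n\to a$ and $a'_n\to a'$ are held and
$P_a\cap P_{a'}=0$.

\begin{theorem}\label{thm:rigid}
Let $L_n$ be a dense sequence in which every sequence of vertices has a
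pinned subsequence. Then $L_n$ is trapped for all large $n$.
\end{theorem}

The remainder of this section is devoted to the proof.

\subsection{Small isotopies.}
Let $L_n$ be dense. Suppose that for each $n$ we are given a linear isotopy
of $L_n$ during which every vertex stays within $1/n$ of its initial
position. Let $u_n(v)$ be the total displacement of the vertex $v$ multiplied
by $n$, so that $|u_n(v)|\leqslant1$. For a simplex $a$ of $L_n$ these
vectors form a tangent vector $u_n(a)$. We need three lemmas.

\begin{lemma}\label{lemma:contact}
Let simplices $a_n,b_n$ of $L_n$ converge to a crossing pair $(a,b)$, and let
$D(a_n,b_n)/\eta_n\to\alpha\in\R$. Then
\[\liminf\ \alpha\, dD_{(a,b)}\bigl(u_n(a_n),u_n(b_n)\bigr)\geqslant0.\]
\end{lemma}

\begin{lemma}\label{lemma:limit}After passing to a subsequence, there is a continuous function $a\mapsto z_a$
on $\OO$ such that $u_n(a_n)^\perp\to z_a$ whenever simplices $a_n$ of $L_n$
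converge to $a\in\OO$.
\end{lemma}

\begin{lemma}\label{lemma:field}
For this subsequence there is a projective field $U$ such that
$u_n(a_n)^\perp\to(U|a)^\perp$ for every held sequence $a_n\to a$.
Consequently, $u_n(v_n)\to U(v)$ for every pinned sequence $v_n\to v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:contact}]
We may assume that $\alpha\neq0$. For large $n$ the two simplices stay so
close to $(a,b)$ that they would cross if $D$ vanished. Hence $D$ keeps the
sign of $\alpha$ during the isotopy. Its final value multiplied by $n$ is
$dD_{(a,b)}(u_n(a_n),u_n(b_n))+o(1)$, because $nD(a_n,b_n)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:limit}]
For $b\in\OO$ choose, measurably in $b$, a simplex $[b]_n$ of $L_n$ within
$n^{-3}$ of $b$. The functions $w_n(b)=u_n([b]_n)$ are uniformly bounded.
Pass to a subsequence along which they converge in the weak-$*$ topology of
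$L^\infty(\OO)$.

Fix $a\in\OO$ and $\xi\in N_a$. We will bound $\xi(u_n(a_n))$ by an average
of $w_n$. The simplices that cross $a$ form only a hypersurface in $\OO$, so
we use the simplices that cross those.

By Lemma~\ref{lemma:span} there are simplices $c_i\in\OO$ crossing $a$ such
that the $\partial_1D(a,c_i)$ form a basis of $N_a$. Likewise, for each $i$
there are $b_{ij}\in\OO$ crossing $c_i$, at points different from
$a\cap c_i$, such that the $\partial_1D(c_i,b_{ij})$ form a basis of
$N_{c_i}$. Let the parameter $\theta=(c'_i,b'_{ij})_{i,j}$ range over a small
neighbourhood of $(c_i,b_{ij})_{i,j}$, and put
\[C_i=\pi_0(a,c'_i),\qquad E_{ij}=\pi_0(C_i,b'_{ij}).\]
Then $C_i$ crosses $a$, $E_{ij}$ crosses $C_i$, and the corresponding
functionals still form bases. Define smooth functions $\alpha_i,\alpha_{ij}$
of $\theta$ by
\[\xi=-\sum_i\alpha_i\,\partial_1D(a,C_i),\qquad
\alpha_i\,\partial_2D(a,C_i)=-\sum_j\alpha_{ij}\,\partial_1D(C_i,E_{ij}),\]
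and set $\xi_{ij}=\alpha_{ij}\partial_2D(C_i,E_{ij})$. For any tangent
vectors $u,y_i,y_{ij}$ we then have
\begin{multline}\label{eq:sum}
\sum_i\alpha_i\,dD_{(a,C_i)}(u,y_i)
+\sum_{i,j}\alpha_{ij}\,dD_{(C_i,E_{ij})}(y_i,y_{ij})\\
=-\xi(u)+\sum_{i,j}\xi_{ij}(y_{ij}).
\end{multline}

Now let $a_n\to a$ and put
\[C_{i,n}=\pi_{\alpha_i\eta_n}(a_n,c'_i),\qquad
E_{ij,n}=\pi_{\alpha_{ij}\eta_n}(C_{i,n},b'_{ij}).\]
As $n^{-3}=o(\eta_n)$, Lemma~\ref{lemma:contact} applies for each $\theta$ to
the pairs $(a_n,[C_{i,n}]_n)$ and $([C_{i,n}]_n,[E_{ij,n}]_n)$, with
$\alpha=\alpha_i$ and $\alpha=\alpha_{ij}$ respectively. Add the resulting
inequalities using (\ref{eq:sum}), and integrate against a smooth compactly
supported probability density $\rho(\theta)$. Everything is bounded, so
Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf\bigl(I_n-\xi(u_n(a_n))\bigr)\geqslant0,\qquad
I_n=\sum_{i,j}\int\xi_{ij}\bigl(w_n(E_{ij,n})\bigr)\rho\,d\theta.
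\end{equation}

Each map $\theta\mapsto E_{ij}$ is a submersion if the neighbourhood is small
enough. Indeed, varying $b'_{ij}$ moves $E_{ij}$ in all directions tangent to
the hypersurface $D(c_i,\cdot)=0$. Varying $c'_i$ moves $C_i$ in all
directions in the kernel of $\partial_2D(a,c_i)$. By (\ref{eq:dD}) this
functional is not proportional to $\partial_1D(c_i,b_{ij})$, since the two
crossing points are different. So one of these variations moves $E_{ij}$
transversally to the hypersurface.

The maps $\theta\mapsto E_{ij,n}$ converge to these submersions with all
derivatives. Integrating along their fibres, we can write $I_n$ as the
integral of $w_n$ against a density on $\OO$. These densities converge in
$L^1$, and their limit does not depend on the sequence $a_n$. By weak-$*$
convergence $I_n$ tends to a number $I(\xi)$ which does not depend on $a_n$
either. Keeping the same $c_i$, $b_{ij}$ and $\rho$, we have
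$I(-\xi)=-I(\xi)$. So (\ref{eq:fatou}), applied to $\xi$ and to $-\xi$, shows
that $\xi(u_n(a_n))\to I(\xi)$. This defines $z_a$.

Finally, let $a^j\to a$ in $\OO$. Choose increasing indices $n_j$ so that
$u_{n_j}([a^j]_{n_j})^\perp$ is within $1/j$ of $z_{a^j}$. The simplices
$[a^j]_{n_j}$ converge to $a$, so $z_{a^j}\to z_a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:field}]
Let simplices $a_n$ of $L_n$ converge to any simplex $a$, and let $b\in\OO$
cross $a$. Lemma~\ref{lemma:contact}, applied to $a_n$ and to each of the two
sequences $[\pi_{\pm\eta_n}(a_n,b)]_n$, gives
\begin{equation}\label{eq:both}
dD_{(a,b)}(u_n(a_n),z_b)\to0.
\end{equation}
In particular, if $a,b\in\OO$ cross at $x$ with normal $\omega$, then
$\la\omega,z_a(x)\ra=\la\omega,z_b(x)\ra$.

For $x\in B_{1/4}$ and $\omega\neq0$ choose $a\in\OO$ with $x$ in its
interior and with $P_a\perp\omega$. Set $\varphi_x(\omega)=\la\omega,z_a(x)\ra$
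and $\varphi_x(0)=0$. This does not depend on $a$. Indeed, any two
$k$-dimensional subspaces of $\omega^\perp$ have a common complement in
$\omega^\perp$, so any two choices of $a$ are crossed at $x$, with normal
parallel to $\omega$, by the same $b\in\OO$. The function $\varphi_x$ is
linear on every subspace of dimension $k+1$. As $k+1\geqslant2$, it is
linear, and we can write $\varphi_x(\omega)=\la\omega,U(x)\ra$.

The vector field $U$ on $B_{1/4}$ is continuous. Moreover, $\la\omega,U\ra$
is affine on every line orthogonal to $\omega$, since the $z_a$ are affine.
Let us check that a field with these properties is projective. The condition
is preserved by convolution, on a slightly smaller ball, and projective
fields form a finite-dimensional space. So we may assume that $U$ is smooth.
Then the second derivative of $U$ in a direction $y$ is parallel to $y$. A
quadratic map with this property is $y$ times a linear form in $y$. Hence, in
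coordinates,
\[\partial_i\partial_jU_l=q_i\delta_{jl}+q_j\delta_{il}\]
for some smooth functions $q_i$. Given $i$ and $m$, choose $j$ different from
both, which is possible as $d\geqslant3$. Then
$\partial_mq_i=\partial_j\partial_i\partial_mU_j=0$. So $q$ is constant and
$U$ is projective.

For $a\in\OO$ the affine fields $z_a$ and $(U|a)^\perp$ agree on
$a\cap B_{1/4}$, and so they are equal. Now let $a_n\to a$ be held, and let
$y$ be any limit point of $u_n(a_n)-U|a$. In case (i), (\ref{eq:both}) and
(\ref{eq:proj}) show that $\partial_1D(a,b)(y)=0$ for all $b\in\OO$ crossing
$a$. By Lemma~\ref{lemma:span} we get $y^\perp=0$. In case (ii),
Lemma~\ref{lemma:contact}, case (i) and (\ref{eq:proj}) give
$\alpha_j\partial_1D(a,b_j)(y)\geqslant0$ for all $j$. Thus every element of
$N_a$ is non-negative on $y$, and again $y^\perp=0$.

For a pinned sequence, every limit point of $u_n(v_n)-U(v)$ lies in
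$P_a\cap P_{a'}=0$.
\end{proof}

\subsection{Arbitrary isotopies.}
We can now prove Theorem~\ref{thm:rigid}. The vertices of the simplices in
$\OO$ fill an open subset of $\R^d$. Choose in it points $x_0,\dots,x_{d+1}$
such that $x_1,\dots,x_{d+1}$ are affinely independent and $x_0$ is interior
to their convex hull. Choose vertices $v_{i,n}$ of $L_n$ which converge to
$x_i$. For large $n$ they satisfy $(*)$.

Suppose that for infinitely many $n$ there is a conical isotopy $f_t$ of
$L_n$ during which $(*)$ fails for these vertices. Let $t_n$ be the first
moment when it fails. For $t<t_n$ there is an invertible linear map $A_t$ of
$\R^{d+1}$ which takes the ray of $f_t(v_{i,n})$ to the ray of $\hat v_{i,n}$
for all $i$. It is unique up to a positive factor, and we choose it
continuous in $t$ with $A_0=1$. As long as the vectors $A_tf_t(v)$ have
positive last coordinates, they can be rescaled to give a linear isotopy
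$g_t$ of $L_n$. This isotopy fixes the vertices $v_{i,n}$.

We claim that for large $n$ no vertex is moved by $g_t$ as far as $1/n$. In
particular, $g_t$ is defined for all $t<t_n$. Otherwise, for infinitely many
$n$ we can stop $g_t$ at the first moment when some vertex $v_n$ has moved by
$1/n$, and apply Lemma~\ref{lemma:field}. Passing to a subsequence, assume
that $v_n$ and all the $v_{i,n}$ are pinned. Then $U(x_i)=0$ for all $i$, so
that $U=0$. Hence $u_n(v_n)\to0$, while $|u_n(v_n)|=1$. This proves the claim.

It remains to rule out a degeneration of $A_t$. Choose moments increasing to
$t_n$ along which $A_t^{-1}/\|A_t^{-1}\|$ converges to some $S_n$, and the
position $g_t(v)$ of each vertex converges to a point $h_n(v)$. Then
$|h_n(v)-v|\leqslant1/n$ and
\begin{equation}\label{eq:S}
S_n\widehat{h_n(v)}=\mu_v f_{t_n}(v),\qquad\mu_v\geqslant0.
\end{equation}
If $S_n$ were invertible, $(*)$ would hold at $t_n$. So there is a unit
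vector $\kappa_n$ in the kernel of $S_n$. Passing to a subsequence, let
$\kappa_n\to\kappa$ and $S_n\to S$, where $\|S\|=1$.

There exist $a,b\in\OO$ such that the vectors $\hat a_i,\hat b_j$ form a
basis, the coordinates of $\kappa$ in this basis are positive on $a$ and
negative on $b$, and $S$ kills no vector of the basis. Indeed, take
$y\in B_{1/4}$ with $\hat y$ not proportional to $\kappa$. For small
$\varepsilon>0$ we have $\varepsilon\kappa=s\hat x-\hat y$ with $s>0$,
$x\in B_{1/4}$ and $x\neq y$. Take regular simplices of inradius 2 centred at
$x$ and $y$ such that $P_a$, $P_b$ and $x-y$ span $\R^d$. They have the first
two properties, and a small perturbation gives the third.

All three properties are open. So for large $n$ they hold for the images of
$[a]_n$ and $[b]_n$ under $h_n$, with $\kappa_n$ and $S_n$ in place of
$\kappa$ and $S$. Apply $S_n$ to the expansion of $\kappa_n$ in this basis
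and use (\ref{eq:S}). We find that $f_{t_n}$ identifies a positive
combination of the vertices of $[a]_n$ with a positive combination of the
vertices of $[b]_n$. These simplices are different, so $f_{t_n}$ is not a
conical embedding. This contradiction proves Theorem~\ref{thm:rigid}.

\section{Codimension three and more}
Here we prove part (a) of Theorem~\ref{thm:base}. Let $k\geqslant2$ and
$d=2k+1$.

Take a simplex $a$ in the closure of $\OO$ and an orthonormal basis
$e_0,\dots,e_k$ of $P_a^\perp$. Put
\[a_i^+=a_i,\qquad a_i^-=a_i+e_i/4.\]
The simplices $(a_0^\pm,\dots,a_k^\pm)$ are the facets of a complex
isomorphic to the boundary of the $(k+1)$-dimensional cross-polytope. Remove
the interior of the facet whose signs are all minus, and call what is left a
{\em cap} over $a$. The caps form a compact family. Every facet of a cap is
non-degenerate, since it projects onto $a$, and has its barycentre in $B_1$.

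Consider two facets whose signs agree in the $i$th place and differ in all
the others. The subspaces parallel to them intersect trivially. To see this,
write a common vector in two ways, using the edges that issue from the common
vertex. Projecting to $P_a$ shows that the two expressions have the same
coefficients. Their difference is then a combination of the vectors
$\pm e_j/4$, $j\neq i$, with these coefficients, so the coefficients vanish.
Every vertex of a cap belongs to two such facets of the cap: as
$k\geqslant2$, we can let both signs occur among the places other than $i$,
and so avoid the removed facet.

Now choose a finite $n^{-3}/2$-net in $\OO$, with $r$ elements, say, and a
cap over each element. Let $L_n$ be the abstract disjoint union of these
caps. It is a subcomplex of a polytopal $k$-sphere $K_n$. Here we use the
fact that the connected sum of two simplicial polytopes along a facet is
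again polytopal \cite{RG}. Start with a simplicial $(k+1)$-polytope with at
least $r$ facets and glue cross-polytopes to $r$ of them. The opposite facets
of these cross-polytopes are pairwise disjoint. Gluing to each of them one
more cross-polytope produces $r$ disjoint caps.

Place the vertices of $L_n$ as above and the other vertices of $K_n$
anywhere. Then move each vertex by less than $n^{-3}/2$ so that any $2k+2$ of
them become affinely independent. This gives a linear embedding of $K_n$. It
is unknotted, since by Zeeman's theorem every PL sphere of codimension at
least three is unknotted \cite{Zeeman}.

The sequence $L_n$ is dense. Given vertices $v_n\in L_n$, pass to a
subsequence along which they have the same label and the perturbed caps
containing them converge to a cap. By what was said above, this subsequence
is pinned by two held sequences of type (i). Theorem~\ref{thm:rigid} shows
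that $L_n$ is trapped for large $n$.

\section{Codimensions one and two}
\subsection{A polygon.}
For $k=1$ a cap is an arc whose ends are not pinned, and a dense polygon has
no reason to be unknotted. We will use instead the boundary of a long thin
band with a triangle at each end. The sides of the triangles will be held by
special edges, which we call guards.

Call the third coordinate in $\R^3$ the height. At height 10 take a
horizontal solid triangle $T$ with vertices $t_0,t_1,t_2$, and a disjoint
translate $T'$ at the same height, with vertices $t'_0,t'_1,t'_2$. Let $e$
and $e'$ be segments which start on $\partial B_2$, pass through $B_1$ and
end at $t_0$ and $t'_0$.

A {\em guard} of a side $c$ of $T$ or $T'$ is a segment $g$ which starts on
$\partial B_2$, passes through $B_1$, crosses $c$ at a point $x_g$ and ends
at height 11. It comes with a choice of a unit normal $\omega_g$ to the plane
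containing $g$ and $c$. As in Lemma~\ref{lemma:span}, the functionals
$\la\omega_g,u(x_g)\ra$ span $N_c$. Choose four guards which give a basis,
and take each of them twice, with opposite normals. Every element of $N_c$ is
a non-negative combination of the eight functionals, and this remains true
after a small perturbation. So we can choose eight such guards for each of
the six sides in such a way that all the guards, $e$ and $e'$ are pairwise
disjoint.

For each guard $g$ choose a generic point very close to its lower end, on the
side of the plane of $g$ and $c$ to which $\omega_g$ points. Join this point
to the upper end of $g$ by a segment $g^*$, and let $W_g$ be the solid
triangle spanned by $g$ and $g^*$. We can assume that $g^*$ passes through
$B_1$, and that the $W_g$ are disjoint from each other, from $e$ and $e'$,
and from all sides of $T$ and $T'$ except their own. Nothing so far depends
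on $n$.

Translate $W_g$ by $\eta_n\omega_g$. For large $n$ the translated triangles
$W_{g,n}$ are disjoint from each other and from
$e\cup e'\cup\partial T\cup\partial T'$. Denote by $V_{g,n}$ the translate of
the arc $g\cup g^*$.

We now build a polygonal arc $J_n$ from $t_0$ to $t'_0$. It begins with $e$
and ends with $e'$. In between it runs through all the arcs $V_{g,n}$ and all
the segments of a generic finite $n^{-3}$-net in $\OO$. The end $p$ of one
piece is joined to the beginning $q$ of the next by a path $p,m,m',q$ with
$m,m'\in B_{1/2}$. Choose $m$ at distance more than $1/10$ from the line of
the edge that ends at $p$. Then choose $m'$ at distance more than $1/10$ from
the lines $pm$ and $qm$, and from the line of the edge that begins at $q$.
This is possible, since three cylinders of radius $1/10$ cannot cover
$B_{1/2}$. For generic choices $J_n$ is embedded, and the plane of two
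consecutive edges is never parallel to $t_2-t_0$.

The triangles $T$ and $T'$ may be pierced by the arcs $V_{g,n}$, but they can
be pushed off. The part of $W_{g,n}$ above height 5 is a triangle which
collapses to its base. So a PL homeomorphism supported in an arbitrarily
small neighbourhood of this part moves $W_{g,n}$ below height 6. Let $h$ be
the product of these homeomorphisms. It is the identity below height 4 and
near $e\cup e'\cup\partial T\cup\partial T'$. Then $F=h^{-1}(T)$ and
$F'=h^{-1}(T')$ are disjoint discs. They coincide with $T$ and $T'$ near
their boundaries and meet $J_n$ only in its endpoints.

Let $w=\varepsilon(t_2-t_0)$, where $0<\varepsilon<1/n$ is sufficiently
small. The band $J_n+[0,1]w$ is embedded, and it meets $F$ and $F'$ only in
the segments $[t_0,t_0+w]$ and $[t'_0,t'_0+w]$ of their boundaries. Together
with $F$ and $F'$ it forms a PL disc. The boundary $L_n$ of this disc is
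therefore an unknotted polygon. Its edges are those of $J_n$ and $J_n+w$, the
three edges of the path $t_0,t_1,t_2,t_0+w$, and the three corresponding
edges on $\partial T'$.

The sequence $L_n$ is dense. Every sequence of edges of $J_n$ or $J_n+w$ has
a subsequence which is held of type (i). Each of the six remaining edges
$c_n$ converges to a side $c$ and lies on the line of $c$. For a guard $g$ of
$c$, formula (\ref{eq:dD}) gives
\[D(c_n,g+\eta_n\omega_g)/\eta_n\to-\gamma,\qquad
-\gamma\,\partial_1D(c,g)(u)=-\gamma^2\la\omega_g,u(x_g)\ra.\]
So these six sequences are held of type (ii). By construction, the angle
between consecutive edges of $L_n$ is bounded away from $0$ and $\pi$,
uniformly in $n$. Hence every sequence of vertices has a pinned subsequence,
and $L_n$ is trapped for large $n$. This proves part (b) of
Theorem~\ref{thm:base}.

\subsection{A polyhedron.}
An unknotted polygon lies on a PL 2-sphere. Every triangulated 2-sphere is
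polytopal, by Steinitz's theorem, and every PL 2-sphere in $\R^3$ is
unknotted, by Alexander's theorem. Thus part (c) of Theorem~\ref{thm:base},
and with it Theorem~\ref{thm:main}, follows from part (b) and

\begin{lemma}\label{lemma:sphere}
Let $L$ be a union of disjoint polygons on a PL 2-sphere $S\subset\R^3$. Then
$L$, with its edges unsubdivided, is a subcomplex of a linearly embedded
triangulated 2-sphere.
\end{lemma}

\begin{proof}
Triangulate $S$ so that a subdivision of $L$ is a subcomplex, and orient $L$.
For each edge $[p,q]$ of $L$ choose a point $m$ inside that edge of the
subdivision of $[p,q]$ which ends at $q$. Let $Q_p$ be the closed
$\varepsilon$-neighbourhood of $[p,m]$ in the maximum norm. For small
$\varepsilon$ the $Q_p$ are disjoint convex polytopes, and $Q_p\cap S$ is a
regular neighbourhood of $[p,m]$ in $S$. So it is a disc with boundary
$\partial Q_p\cap S$. Replace each such disc by the cone over its boundary
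with apex $p$. The result is a PL sphere $S'$ which still contains $L$.

At the points of $[p,q]$ from $\partial Q_p$ to $\partial Q_q$ inclusive, $S$
is locally the union of two fixed half-planes bounded by the line $pq$. The
cones from $p$ and from $q$ continue these half-planes along the rest of the
edge. Hence $S'$ contains a thin triangle with base $[p,q]$ in each of the
two half-planes. Choose these triangles, for all edges of $L$, so thin that
they meet only in common edges and vertices of $L$.

The closure of the rest of $S'$ meets $L$ only in the vertices of $L$.
Triangulate it. This may subdivide two sides of each thin triangle, but not
its base. It remains to triangulate each thin triangle as a cone over its
boundary from an interior point.
\end{proof}

\begin{remark}
A bounded number of extra vertices does not help for 2-spheres in $\R^3$, or
for $k$-spheres in $\R^{2k+1}$ with $k\geqslant2$. Apply
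Lemma~\ref{lemma:sphere} to $s+1$ distant copies of the trapped polygon, or
take each cap of section 3 $s+1$ times. The resulting sphere has $s+1$
disjoint trapped subcomplexes, and any subdivision with at most $s$ new
vertices leaves one of them intact.

The proof of Theorem~\ref{thm:rigid} relies on compactness and gives no bound
on the size of the examples. We do not know the smallest number of vertices
of a polyhedral 2-sphere in $\R^3$ that cannot be made convex.
\end{remark}

\end{document}
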